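\documentclass[aip,jmp,author-numerical,preprint]{revtex4-1}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remarks}{Remarks}

\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\fA}{\mathfrak A}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\e}{\mathrm e}
\newcommand{\im}{\mathrm i}
\newcommand{\SU}{\mathrm{SU}(2)}
\newcommand{\ov}{\overline}

\begin{document}
\title{Resonant Exchange and Spin Delocalization in Disordered Many-Body Systems with SU(2) Symmetry}
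\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study infinite disordered quantum lattice systems that are invariant under spin rotations and contain a random Heisenberg exchange between distant sites. The exchange may be arbitrarily weak and may decay arbitrarily fast. We prove that such systems are almost surely not many-body localized, however strong the disorder. In one dimension, spin is delocalized at every positive temperature. In every dimension, all quasi-local integrals of motion are rotation invariant and no representation by l-bits exists. We also give lower bounds, uniform in the disorder, on the rate at which spin spreads.
\end{abstract}

\maketitle

\section{Introduction}

Disorder localizes a quantum system by detuning resonances, but it cannot detune a resonance imposed by a symmetry. Mavi and Schenker\cite{MS} isolated this effect in a model of one particle with spin. There, two copies of each localized state have the same energy, a small matrix element splits them, and the particle tunnels between them after an exponentially long time. They offered this as a prototype for the exchange of distinguishable particles anticipated by Aizenman and Warzel,\cite{AW} and suggested that similar transitions occur in many-body systems.

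For two species of particles with identical dynamics, the species label is a spin and the symmetry is the group $\SU$ of spin rotations. At positive density, the question is whether exchange processes accumulate and carry spin over arbitrarily large distances. It is widely expected that they do, so that $\SU$ symmetry is incompatible with many-body localization (MBL).\cite{PV,PHA}

We prove this for Hamiltonians on $\bbZ^d$ of the form
\begin{equation}\label{H}
H \ = \ \sum_{X}\Phi(X) \ + \ \sum_{\{x,y\}}\sigma(x-y)\,\eta_{xy}\ \mathbf S_x\cdot\mathbf S_y .
\end{equation}
Here $\Phi$ is any bounded, stationary, rotation invariant random interaction of finite range. Examples are the random Heisenberg model and the Hubbard chain in a random potential. The $\eta_{xy}$ are independent random variables with no atoms. The profile $\sigma$ is positive, but otherwise as small and as rapidly decaying as one likes. Exchange with exponentially decaying $\sigma$ is the usual description of the coupling between localized electrons.\cite{BL}

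The mechanism is easy to describe. If spin were localized, the time average of $\mathbf S_x$ would be a conserved local moment, and such moments would occur with positive density. Each could be turned at no cost in energy, so any two would be in exact resonance. The exchange term joining them would then split the degeneracy, just as the spin flip term does in ref.\ \onlinecite{MS}.

The difficulty is that the moments are defined by the full Hamiltonian, which already contains that exchange term. They also interact through the sites between them, and this indirect coupling may be far larger than $\sigma(x-y)$. One must exclude an exact cancellation in an infinite interacting system for which no convergent expansion is available. We do so by varying one coupling at a time. For all but countably many values of $\eta_{xy}$, the time average of $\mathbf S_x\cdot\mathbf S_y$ commutes with \emph{every} conserved observable. Sending $y$ to infinity shows that the moments themselves commute with every conserved observable. This is not possible for a localized quantum spin.

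\subsection{Relation to earlier work}

The closest work is that of Potter and Vasseur.\cite{PV} They argue that a complete set of quasi-local integrals of motion, or l-bits, together with a non-abelian symmetry, forces an exponential degeneracy of the spectrum. They then appeal to the instability of such a degeneracy under small perturbations. A related argument, for systems approximately diagonalized by quantum circuits, is given by Chan and Wahl.\cite{CW} Our results prove the instability in infinite volume, and the dynamical statements assume nothing about l-bits.

Protopopov et al.\cite{PHA,PPP} proposed a weaker form of non-ergodicity for Heisenberg chains, and argued that resonances eventually destroy it. For the disordered Hubbard chain, numerical and effective-model studies indicate subdiffusive spin transport,\cite{PBZ,KPM} although this interpretation has been questioned.\cite{ZD} Kloss et al.\cite{KHLB} derive spin transport from a discrete symmetry, under an assumption on the degeneracies of the spectrum. For chains without a non-abelian symmetry, the rigorous results at strong disorder point toward localization or suppressed transport.\cite{Imbrie,DGHP,Huv} To our knowledge, spin delocalization at arbitrary disorder has not previously been proved for rotation invariant systems with rapidly decaying two-body exchange.

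Several of our steps have antecedents. Proposition \ref{central} plays the role that simplicity of the spectrum\cite{Simon,JL} plays for the Anderson model, and it rests on a Feynman--Hellmann argument. Its conclusion has the form of the Knill--Laflamme condition for error correction.\cite{KL} The proof of Theorem \ref{liom} is close in spirit to the Eastin--Knill theorem.\cite{EK} Shifting many random couplings at once, as we do in Section \ref{secrate}, is familiar from the work of Aizenman and Wehr.\cite{AWehr}

Our results have two limits. They require $\sigma$ to be nonzero at long distances, so the nearest neighbor Heisenberg and Hubbard chains without the added exchange remain open. They also establish delocalization only, and not thermalization.

\section{Main Results}

Each site of $\bbZ^d$ carries a copy of $\bbC^n$ with a fixed nontrivial, possibly reducible, unitary representation of $\SU$. Its generators are $S^1_x,S^2_x,S^3_x$, and $S_x^\pm=S^1_x\pm\im S^2_x$. Let $\fA_X$ be the algebra of observables on a finite set $X$, and let $\fA$ be the norm closure of the union of these algebras. The group $\SU$ acts on $\fA$ by rotating all spins. We write $\gamma_\theta$ for rotation about the third axis, so that $\gamma_\theta(S_x^+)=\e^{\im\theta}S_x^+$. Throughout, $|x|$ is the $\ell^1$ norm. We make the following assumptions on \eqref{H}.
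\begin{enumerate}
\item[(A1)] Each $\Phi(X)\in\fA_X$ is self-adjoint and rotation invariant. The range of $\Phi$ and the norms $\|\Phi(X)\|$ are bounded by non-random constants. The law of $\Phi$ is translation invariant.
\item[(A2)] The $\eta_{xy}\in[-1,1]$, indexed by pairs of distinct sites, are i.i.d., have no atoms, and are independent of $\Phi$. The function $\sigma$ is even, and $0\le\sigma(x)\le C|x|^{-b}$ for some $b>d+2$.
\item[(A3)] $\sigma(x)>0$ for all sufficiently large $|x|$.
\end{enumerate}
The Hubbard chain with bounded stationary coefficients satisfies (A1), with $n=4$, after a Jordan--Wigner transformation.

For every realization, the finite volume dynamics converge to a group $\alpha_t$ of automorphisms of $\fA$ that commutes with rotations. In finite and infinite volume we have the Lieb--Robinson bound\cite{NOS}
\begin{equation}\label{LR}
\|[\alpha_t(S_x^a),B]\| \ \le \ C\e^{v|t|}\,\|B\|\sum_{y\in Y}(1+|x-y|)^{-b},\qquad B\in\fA_Y,
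\end{equation}
with non-random $C$ and $v$.

For $0\le\beta<\infty$ and $\mu\in\bbR$, let $\omega$ be the equilibrium state with formal density $\exp(-\beta H+\mu\sum_xS^3_x)$. That is, $\omega$ is a KMS state at inverse temperature one for $t\mapsto\alpha_{\beta t}\gamma_{-\mu t}$. The parameter $\mu$ only selects the magnetization; the dynamics contains no magnetic field. We call $(\beta,\mu)$ \emph{regular} if this state is unique for every realization. When $d=1$ all pairs are regular, since the interaction across a cut is bounded.\cite{Araki,Kish} In any dimension, $(\beta,\mu)$ is regular if $\beta=0$, or if $\beta$ and $|\mu|$ are small (ref.\ \onlinecite{BR}, Section 6.2).

When $d=1$, write $H=\sum_X\Psi(X)$ and define the spin current across the cut between $x$ and $x+1$, and the spin transferred across the cut at the origin, by
\[
j_x \ = \ \im\sum_X\Big[\Psi(X),\sum_{y\in X,\ y>x}S^3_y\Big],\qquad Q(t) \ = \ \int_0^t\alpha_s(j_0)\,ds .
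\]
If spin is localized, $Q(t)$ has bounded variance and the spins retain a memory of their initial orientation. Our main theorem shows that this picture fails.

\begin{theorem}\label{main}
Assume (A1)--(A3) and let $(\beta,\mu)$ be regular. Then the following hold with probability one.
\begin{enumerate}
\item If $\mu\ne0$, the transverse magnetization relaxes completely in time average: for all $x\in\bbZ^d$ and $A,B\in\fA$,
\[
\lim_{T\to\infty}\frac1T\int_0^T\omega\big(A\,\alpha_t(S_x^\pm)\,B\big)\,dt \ = \ 0 .
\]
\item If $\mu=0$ and $d=1$, the transferred spin is unbounded:
\[
\lim_{T\to\infty}\frac1T\int_0^T\omega\big(Q(t)^2\big)\,dt \ = \ \infty .
\]
\end{enumerate}
\end{theorem}

Next we consider integrals of motion. Let $\tau$ be the tracial state, which corresponds to $\beta=\mu=0$. Let $\cR$ be the weak closure of $\fA$ in the GNS representation of $\tau$, and put $\|A\|_2=\tau(A^*A)^{1/2}$. Let $\Pi_r$ be the normalized partial trace over the sites outside $[-r,r]^d$. We call $A\in\cR$ \emph{quasi-local} if
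\begin{equation}\label{tail}
\|A-\Pi_rA\|_2 \ = \ O(r^{-\nu})\qquad\text{for some }\nu>d/4 .
\end{equation}
This is much weaker than the usual requirement of exponential decay in operator norm.

\begin{theorem}\label{liom}
Assume (A1)--(A3). With probability one, every quasi-local $A\in\cR$ that satisfies $\alpha_t(A)=A$ for all $t$ is rotation invariant.
\end{theorem}

A \emph{system of l-bits} is a countable family of mutually commuting full matrix algebras $\cN_i\subset\cR$, containing the identity and generating $\cR$, such that each $\cN_i$ has matrix units whose diagonal elements are conserved and quasi-local. The standard definition of MBL, diagonalization by a quasi-local unitary,\cite{Imbrie,Huv} provides such a system.

\begin{corollary}\label{lbits}
Assume (A1)--(A3). With probability one, no system of l-bits exists.
\end{corollary}

At infinite temperature we can also bound the rate of spreading. Let
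\[
\cC(x,t) \ = \ \bbE\,\omega\big(S^-_x\alpha_t(S_0^+)\big),\qquad \sigma_R \ = \ \min_{0<|x|\le R}\sigma(x).
\]
The sum $\sum_x\cC(x,t)$ is a positive constant. When $\mu=0$, $\cC$ is twice the averaged correlation function of $S^3$.

\begin{theorem}\label{rate}
Assume (A1) and (A2), let $\beta=0$, and suppose that $\eta_{xy}$ has a density of bounded variation. There are $c,C,R_0>0$, depending only on $d$, $\mu$, this density and the single site representation, such that for $R\ge R_0$ with $\sigma_R>0$ and $T\ge CR^{3d/2}/\sigma_R$,
\[
\frac1T\int_0^T\sum_x|x|^2\,|\cC(x,t)|\,dt \ \ge \
\begin{cases}
c\,R^2, & \mu\ne0,\\
c\,R^{2-d/2}(\log R)^{-3/2}, & \mu=0.
\end{cases}
\]
\end{theorem}

\begin{remarks}~
\begin{enumerate}
\item The constants in Theorem \ref{rate} do not depend on $\Phi$. If $\sigma(x)=\epsilon\,\e^{-|x|/\xi}$, we may take $R=\frac\xi2\log T$ for large $T$. The second moment then grows at least like $(\log T)^2$ when $\mu\ne0$, and diverges for $d\le3$ when $\mu=0$. Power law profiles give power law bounds.
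\item Assumption (A3) cannot be omitted from Theorem \ref{main}. Take $d=1$, $\Phi=0$, $\beta=0$, the single site representation $0\oplus\frac12$, and $\sigma$ of finite range $R$. The set of spinless sites is conserved, and $R$ consecutive spinless sites block all exchange. The distance to the nearest such block has exponential tails, so $\omega(Q(t)^2)$ is bounded.
\item At $\mu=0$ we do not prove that spin correlations tend to zero. Our arguments leave open the possibility that the time averaged spins are nonzero commuting variables that violate \eqref{tail}.
\end{enumerate}
\end{remarks}

In Section \ref{secmain} we state a structural result, Theorem \ref{moments}, and deduce Theorems \ref{main} and \ref{liom} and Corollary \ref{lbits} from it. Theorem \ref{moments} is proved in Section \ref{secmoments}. Section \ref{secrate} contains the proof of Theorem \ref{rate}, which uses a sum rule derived in Appendix \ref{app}.

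\section{Proof of the main theorem}\label{secmain}

\subsection{Conserved observables}

Fix a regular pair $(\beta,\mu)$. We use standard facts about KMS states from ref.\ \onlinecite{BR}, Sections 5.3 and 6.2. By uniqueness, $\omega$ is the limit of the finite volume Gibbs states, so it depends measurably on the realization and is covariant under translations. It is invariant under $\alpha_t$ and $\gamma_\theta$, and under all rotations if $\mu=0$.

Let $\cH$ be the GNS space of $\omega$, with cyclic vector $\Omega$, and let $\cR$ be the weak closure of $\fA$ on $\cH$. The vector $\Omega$ is separating for $\cR$, and we write $\|A\|_2=\|A\Omega\|$. Uniqueness also implies that $\cR$ is a factor. Hence, if $Z_k\in\fA$ is a bounded sequence,
\begin{equation}\label{factor}
\|[Z_k,B]\|\to0\ \text{ for all local }B\quad\Longrightarrow\quad Z_k-\omega(Z_k)\to0\ \text{ weakly},
\end{equation}
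because every weak limit point of $Z_k$ lies in the center of $\cR$.

Define the Liouvillean $L$ by $\e^{\im tL}A\Omega=\alpha_t(A)\Omega$, and let $P$ be the projection onto $\ker L$. Let $\cM\subset\cR$ be the algebra of observables fixed by every $\alpha_t$. For $A\in\cR$ set
\[
A^T \ = \ \frac1T\int_0^T\alpha_t(A)\,dt .
\]
By the mean ergodic theorem, $A^T\Omega\to PA\Omega$. Since $\Omega$ is separating, $A^T$ converges strongly to an element $\ov A\in\cM$ with $\ov A\Omega=PA\Omega$. Time averaging commutes with taking adjoints, and
\begin{equation}\label{condexp}
\omega(XAY) \ = \ \omega(X\ov AY),\qquad X,Y\in\cM .
\end{equation}

Let $\Theta$ and $\Delta$ be the modular conjugation and modular operator of $\Omega$. The modular group is $\alpha_{-\beta t}\gamma_{\mu t}$. Say that $X$ has \emph{charge} $q$ if $\gamma_\theta(X)=\e^{\im q\theta}X$. If $X\in\cM$ has charge $q$, then $\Delta X\Omega=\e^{\mu q}X\Omega$, and so
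\begin{equation}\label{modular}
X\Omega \ = \ \e^{-\mu q/2}\,\Theta X^*\Theta\,\Omega .
\end{equation}
Since $\Theta X^*\Theta$ commutes with $\cR$, it follows that for all $A\in\cR$,
\begin{equation}\label{right}
\|AX\|_2 \ \le \ \e^{-\mu q/2}\|X\|\,\|A\|_2,\qquad \omega(XA) \ = \ \e^{\mu q}\,\omega(AX).
\end{equation}

We will also use the Poincar\'e recurrence theorem: almost every realization in a given event returns to that event infinitely often under translation by $e_1$, and also under translation by $-e_1$.

Define the \emph{local moment} $M_x=\ov{S_x^+}$. It belongs to $\cM$ and has charge $1$.

\begin{theorem}\label{moments}
Assume (A1)--(A3) and let $(\beta,\mu)$ be regular. With probability one, each $M_x$ commutes with every element of $\cM$. If $\mu=0$, so does each $\ov{S^a_x}$, $a=1,2,3$.
\end{theorem}

We first derive the consequences of this theorem.

\subsection{Transport of spin}

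\begin{proof}[Proof of Theorem \ref{main}, part 1]
By Theorem \ref{moments}, $M_xM_x^*=M_x^*M_x$. By \eqref{right}, $\omega(M_xM_x^*)=\e^{\mu}\omega(M_x^*M_x)$. As $\mu\neq0$, this forces $M_x=0$. Thus $(S_x^\pm)^T\to0$ strongly.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, part 2]
Let $m_x$ be the spectral measure of $L$ in the vector $j_x\Omega$. Then
\[
\frac1T\int_0^T\omega\big(Q(t)^2\big)\,dt \ = \ \int\frac2{\lambda^2}\Big(1-\frac{\sin\lambda T}{\lambda T}\Big)\,dm_0(\lambda),
\]
where the integrand equals $T^2/3$ at $\lambda=0$. By Fatou's lemma it suffices to show that the event
\[
E \ = \ \Big\{\int\lambda^{-2}\,dm_0(\lambda)<\infty\Big\}
\]
has probability zero. We derive a contradiction for almost every realization in $E$.

On $E$, the vector $j_0\Omega$ lies in the range of $L$. The continuity equation reads $\im LS^3_x\Omega=(j_{x-1}-j_x)\Omega$. Hence for every $x$ there is a unique $\xi_x\perp\ker L$ with $j_x\Omega=\im L\xi_x$, and
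\[
\xi_{x-1}-\xi_x \ = \ (1-P)S_x^3\Omega .
\]
The sequence $\|\xi_x\|^2=\int\lambda^{-2}dm_x$ is stationary. By recurrence there are $a_k\to-\infty$ and $b_k\to+\infty$ along which it is bounded. Put
\[
S_k \ = \ \sum_{a_k<x\le b_k}S^3_x,\qquad Z_k \ = \ S_k-\ov{S_k}.
\]
The $Z_k$ are self-adjoint and $Z_k\Omega=\xi_{a_k}-\xi_{b_k}$, so $K=\sup_k\|Z_k\|_2$ is finite.

\emph{Step 1: the moments vanish.} For $Y\in\cR$, \eqref{right} gives $\omega([\ov{S_k},Y])=0$. Therefore
\[
|\omega([S_k,Y])| \ = \ |\omega([Z_k,Y])| \ \le \ K\big(\|Y\|_2+\|Y^*\|_2\big).
\]
If $Y$ is local, the left side is zero for large $k$, by rotation invariance of $\omega$. By the Kaplansky density theorem,
\begin{equation}\label{commzero}
\omega([S_k,Y])\to0\qquad\text{for all }Y\in\cR .
\end{equation}

Let $M=M_x$. By Theorem \ref{moments}, $\ov{S_k}$ commutes with $M$. With \eqref{right} and \eqref{condexp}, this gives
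\begin{equation}\label{twofacts}
\|[S_k,M]\|_2=\|[Z_k,M]\|_2\le2K\|M\|,\qquad \omega(M^*[S_k,M])=0 .
\end{equation}
For local $B$ we have
\[
\omega(B^*[S_k,M]) \ = \ \omega([S_k,B^*M])+\omega([S_k,B]^*M).
\]
The first term tends to zero by \eqref{commzero}. For large $k$ the second equals $\omega(B^*M)$, as one sees by differentiating $\omega(\gamma_\theta(B)^*M)=\e^{-\im\theta}\omega(B^*M)$ at $\theta=0$. So the bounded sequence $[S_k,M]\Omega$ converges weakly to $M\Omega$. The second relation in \eqref{twofacts} now yields $\|M\|_2=0$.

By rotation invariance, $\ov{S^3_x}=0$ for every $x$ as well. Hence $\|S_k\|_2\le K$.

\emph{Step 2: the total spin cannot have bounded fluctuations.} Pass to a subsequence along which $S_k\Omega$ converges weakly to a vector $\xi$. Since $\omega(S_k)=0$, we have $\xi\perp\Omega$. Let
\[
A_x \ = \ \frac1{\sqrt\pi}\int\e^{-t^2}\alpha_t(S_x^+)\,dt,\qquad
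A_x' \ = \ \frac1{\sqrt\pi}\int\e^{-(t+\im\beta)^2}\alpha_t(S_x^+)\,dt .
\]
The KMS condition gives $\omega(YA_x)=\omega(A'_xY)$ for $Y\in\fA$. For large $k$ we have $S_x^-=[S_x^-,S_k]$, so
\[
\omega(S_x^-A_x) \ = \ \omega(A_x'S_x^-S_k)-\omega(S_kS_x^-A_x).
\]
Letting $k\to\infty$,
\[
\omega(S_x^-A_x) \ = \ \langle\Omega,A_x'S_x^-\xi\rangle-\langle\xi,S_x^-A_x\Omega\rangle .
\]
By \eqref{LR} and dominated convergence, \eqref{factor} applies to $A'_xS_x^-$ and $S_x^-A_x$ as $x\to\infty$. Since $\xi\perp\Omega$, the right side tends to zero. But the left side is the strictly positive stationary sequence $\langle S_x^+\Omega,\e^{-L^2/4}S_x^+\Omega\rangle$. By recurrence, it almost surely does not tend to zero.
\end{proof}

\subsection{Integrals of motion}

Here $\omega=\tau$, and $\|A\|_p=\tau(|A|^p)^{1/p}$ denotes the noncommutative $L^p$ norm. These norms satisfy H\"older's inequality, and
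\begin{equation}\label{interp}
\|A\|_s \ \le \ \|A\|_2^{2/s}\,\|A\|^{1-2/s},\qquad s\ge2 .
\end{equation}
For real $f$, the operator $\sum_xf(x)S_x^a$ is distributed under $\tau$ as a sum of independent, bounded, centered variables. Hoeffding's inequality therefore gives
\begin{equation}\label{hoeff}
\Big\|\sum_xf(x)S^a_x\Big\|_p \ \le \ C\sqrt p\ \|f\|_{\ell^2},\qquad p\ge2,\quad a=1,2,3 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{liom}]
Let $A\in\cM$ satisfy \eqref{tail}. Its Fourier components
\[
A_q \ = \ \frac1{4\pi}\int_0^{4\pi}\e^{-\im q\theta}\gamma_\theta(A)\,d\theta,\qquad q\in\tfrac12\bbZ,
\]
belong to $\cM$ and satisfy \eqref{tail}, because $\Pi_r$ commutes with rotations. Let $S$ be the sum of $S^3_x$ over $[-r,r]^d$, and let $D=A_q-\Pi_rA_q$. The map $[S,\cdot\,]$ commutes with the orthogonal projection $\Pi_r$, and $[S,\Pi_rA_q]=q\,\Pi_rA_q$. By Theorem \ref{moments} and \eqref{condexp},
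\[
0 \ = \ \tau(A_q^*[S,A_q]) \ = \ q\,\|\Pi_rA_q\|_2^2+\tau(D^*[S,D]).
\]
By H\"older's inequality, \eqref{interp} and \eqref{hoeff},
\[
|\tau(D^*[S,D])| \ \le \ 2\|S\|_p\,\|D\|_2^{2-2/p}\,\|D\|^{2/p} \ = \ O\big(r^{d/2-2\nu(1-1/p)}\big).
\]
For large $p$ the exponent is negative. Letting $r\to\infty$ gives $A_q=0$ for $q\ne0$, so $A$ is invariant under rotations about the third axis. The same argument applies to the other two axes.
\end{proof}

\begin{proof}[Proof of Corollary \ref{lbits}]
Suppose a system of l-bits exists, and let $\cD$ be the von Neumann algebra generated by its diagonal matrix units. The trace factorizes over the $\cN_i$, so $\cR$ is their tensor product and $\cD$ is maximal abelian in $\cR$. By Theorem \ref{liom}, every rotation $\rho_g$, $g\in\SU$, fixes $\cD$ pointwise.

Let $u\in\cN_i$ be a permutation matrix. For $D\in\cD$ we have $uDu^*\in\cD$, so $\rho_g(u)D\rho_g(u)^*=uDu^*$. Thus $c_g=u^*\rho_g(u)$ commutes with $\cD$, and hence belongs to $\cD$. It follows that $c_{gh}=u^*\rho_g(uc_h)=c_gc_h$. Every homomorphism from $\SU$ to an abelian group is trivial, so $\rho_g(u)=u$. The permutation matrices and $\cD$ generate $\cR$. Therefore rotations act trivially on $\cR$, which is false.
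\end{proof}

\section{Proof of Theorem \ref{moments}}\label{secmoments}

\subsection{Varying one coupling}

An eigenvalue that moves to first order can sit at zero only for exceptional values of the coupling. The next lemma is a version of this fact that requires no spectral gap.

\begin{lemma}\label{kernel}
Let $L$ be self-adjoint and $V$ bounded and self-adjoint on a separable Hilbert space. Let $P_s$ be the projection onto $\ker(L+sV)$. Then $P_sVP_s=0$ for all but countably many $s\in\bbR$.
\end{lemma}

\begin{proof}
If $(L+sV)\phi=0$ and $(L+s'V)\psi=0$, then $(s-s')\langle\phi,V\psi\rangle=0$. Thus $P_sVP_{s'}=0$ whenever $s\ne s'$.

In the strong topology, the orthogonal projections form a separable metrizable space. So the set $\{(s,P_s):s\in\bbR\}$ has at most countably many isolated points. If $(s,P_s)$ is not isolated, there are $s_k\ne s$ with $P_{s_k}\to P_s$ strongly. Then $P_sVP_s=\lim_kP_sVP_{s_k}=0$.
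\end{proof}

Write $h_{xy}=\mathbf S_x\cdot\mathbf S_y$.

\begin{proposition}\label{central}
With probability one, $\ov{h_{xy}}$ commutes with $\cM$ for every pair with $\sigma(x-y)>0$.
\end{proposition}

\begin{proof}
Fix the pair, and let $h=h_{xy}$ and $V=h-\Theta h\Theta$. The conjugation $\Theta$ commutes with $\e^{\im tL}$, and hence with $P$. By \eqref{modular} with $q=0$, $\Theta\ov h\Omega=\ov h\Omega$. For $X,Y\in\cM$ we therefore have
\[
\langle X\Omega,\Theta h\Theta\,Y\Omega\rangle \ = \ \langle Y^*X\Omega,\Theta h\Omega\rangle \ = \ \langle Y^*X\Omega,\Theta Ph\Omega\rangle \ = \ \omega(X^*Y\ov h).
\]
Together with \eqref{condexp}, this gives
\begin{equation}\label{PVP}
\langle X\Omega,VY\Omega\rangle \ = \ \omega(X^*[\ov h,Y]) \ = \ \omega(X^*[h,Y]).
\end{equation}
The space $\cM\Omega$ is dense in $\ker L$, and we may take $X=[\ov h,Y]$. So $\ov h$ commutes with $\cM$ if and only if $PVP=0$. This condition is measurable: it says that $\lim_T\omega((A^T)^*[h,B^T])=0$ for $A,B$ in a countable dense subset of $\fA$.

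Now fix all the random variables except $\eta_{xy}$. The resulting Hamiltonians have the form $H+sh$, where $H$ is any one of them. We use the following facts from the perturbation theory of KMS states (ref.\ \onlinecite{DJP}, Sections 2, 3 and 5; see also ref.\ \onlinecite{BR}, Section 5.4).
\begin{enumerate}
\item Perturbing the generator of a KMS state by a bounded self-adjoint element of $\cR$ yields a KMS state given by a cyclic and separating vector in the natural cone of $(\cR,\Omega)$. Its modular conjugation is again $\Theta$.
\item The dynamics of $H+sh$ is implemented on $\cH$ by $L+sV$. This operator annihilates the cone vector of every normal state invariant under that dynamics.
\end{enumerate}
Since $h$ is rotation invariant, perturbing $\alpha_{\beta t}\gamma_{-\mu t}$ by $\beta sh$ gives the corresponding group for $H+sh$. By uniqueness, the first fact produces the equilibrium state of $H+sh$, and this state is invariant under the perturbed dynamics. Thus all these systems have GNS representations on the same space $\cH$, with the same $\cR$ and $\Theta$, and with Liouvilleans $L+sV$.

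By Lemma \ref{kernel} and \eqref{PVP}, the conclusion fails for at most countably many values of $\eta_{xy}$. The law of $\eta_{xy}$ has no atoms, so Fubini's theorem completes the proof.
\end{proof}

\subsection{Matching distant moments}

We next pair a given moment with distant moments of comparable size that are equally well approximated by finite time averages.

\begin{lemma}\label{partners}
Almost surely, if $M_x\ne0$, there are sites $y_k\to\infty$ and a number $\kappa>0$ such that
\[
\|M_{y_k}\|_2^2\to\kappa,\qquad \lim_{T\to\infty}\ \sup_k\ \|M_{y_k}-(S^+_{y_k})^T\|_2 \ = \ 0,
\]
where $T$ runs through the integers.
\end{lemma}

\begin{proof}
For every realization, $\|M_x-(S_x^+)^T\|_2\to0$. By Egorov's theorem, the event $\{M_x\ne0\}$ is, up to a null set, a countable union of events on each of which this convergence is uniform and $\|M_x\|_2$ is bounded below. Apply recurrence to each of these events. Then pass to a subsequence along which the norms converge.
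\end{proof}

\begin{proof}[Proof of Theorem \ref{moments}]
Take a realization for which Proposition \ref{central} and Lemma \ref{partners} hold. We may assume $M_x\ne0$. By (A3) we may also assume that $\sigma(x-y_k)>0$ for all $k$. Put $D_k^T=M_{y_k}-(S^+_{y_k})^T$. We have
\begin{equation}\label{strong}
\lim_{T\to\infty}\ \sup_k\|D^T_k\xi\| \ = \ 0\qquad\text{for every }\xi\in\cH .
\end{equation}
Indeed, Lemma \ref{partners} gives this for $\xi$ in the dense set $\cR'\Omega$, and the $D_k^T$ are uniformly bounded.

For fixed $T$ and local $B$, \eqref{LR} shows that $\|[(S^+_{y_k})^T,B]\|\to0$. Combined with \eqref{strong}, this has two consequences. First,
\begin{equation}\label{asympcomm}
\|[M_{y_k},Y]\|_2\to0\qquad\text{for every }Y\in\cR .
\end{equation}
This is immediate for local $Y$. It extends to $\cR$ because $\|[M_{y_k},Y]\|_2\le C\|Y\|_2$ by \eqref{right}. Second, \eqref{factor} applies to $S^a_{y_k}(S^+_{y_k})^T$, and so
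\[
S^a_{y_k}M_{y_k}-\omega(S^a_{y_k}M_{y_k})\to0\quad\text{weakly},\qquad a\in\{+,-,3\}.
\]
The expectations with $a=+$ and $a=3$ vanish, since $\omega$ is invariant under $\gamma_\theta$. The remaining one is $\omega(S^-_{y_k}M_{y_k})=\|M_{y_k}\|_2^2$. Since $h_{xy}=\frac12(S_x^+S_y^-+S_x^-S_y^+)+S_x^3S_y^3$, we conclude that
\begin{equation}\label{weaklimit}
h_{xy_k}M_{y_k}\ \to\ \frac\kappa2\,S_x^+\qquad\text{weakly}.
\end{equation}

Let $X,Y\in\cM$. By \eqref{condexp} and Proposition \ref{central},
\[
\omega\big(X^*[h_{xy_k}M_{y_k},Y]\big) \ = \ \omega\big(X^*[\ov{h_{xy_k}}\,M_{y_k},Y]\big) \ = \ \omega\big(X^*\,\ov{h_{xy_k}}\,[M_{y_k},Y]\big).
\]
The right side tends to zero by \eqref{asympcomm}. By \eqref{weaklimit} and \eqref{condexp}, the left side tends to $\frac\kappa2\,\omega(X^*[M_x,Y])$. Taking $X=[M_x,Y]$ gives $[M_x,Y]=0$.

If $\mu=0$, all rotations act on $\cR$, preserve $\cM$, and commute with time averaging. The assertion for $\ov{S^a_x}$ follows from that for $M_x$ and $M_x^*$.
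\end{proof}

\section{The rate of spreading}\label{secrate}

In this section $\beta=0$. Then $\omega$ is a non-random product state, invariant under every rotation invariant dynamics. Its modular group is $\gamma_{\mu t}$, so \eqref{modular} and \eqref{right} hold for every $X$ of charge $q$, whether or not $X$ is conserved. We write $\langle A,B\rangle=\omega(A^*B)$. The constants $c,C$ depend only on the data listed in Theorem \ref{rate}.

\subsection{Exchange between two blocks}

Let $\ell=\lfloor R/4\rfloor$ and $N=\ell^d$, and define
\[
f(x) \ = \ \begin{cases}(1-|x|/\ell)_+, & \mu=0,\\ (x_1/\ell)\,(1-|x|/\ell)_+, & \mu\ne0,\end{cases}
\qquad g(x) \ = \ f(x-2\ell e_1).
\]
The supports of $f$ and $g$ are disjoint, and any point of one is within distance $R$ of any point of the other. For $a\in\{1,2,3,+,-\}$, put
\[
F^a \ = \ N^{-1/2}\sum_xf(x)S_x^a,\qquad \widetilde F^a \ = \ N^{-1/2}\sum_xf(x)^2S_x^a .
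\]
Define $G^a$ and $\widetilde G^a$ in the same way from $g$. Let
\[
W \ = \ F^1G^1+F^2G^2+F^3G^3 \ = \ \frac1N\sum_{x,y}f(x)g(y)\,h_{xy}.
\]
We measure the relaxation of the two block spins under a dynamics $\alpha$ by
\[
\mathcal E(\alpha) \ = \ \frac1T\int_0^T\Big(\|\alpha_t(F^+)-F^+\|_2^2+\|\alpha_t(G^+)-G^+\|_2^2\Big)\,dt .
\]
Set $\theta_N=1$ if $\mu\ne0$, and $\theta_N=N^{-1/2}(\log N)^{-3/2}$ if $\mu=0$. The next lemma says that the block spins cannot be frozen for two different values of their mutual coupling.

\begin{lemma}\label{twodyn}
Let $\alpha$ be the dynamics of any realization $H$, and let $\alpha'$ be that of $H+\delta NW$. If $N\ge C$ and $\delta\sqrt N\,T\ge C$, then $\mathcal E(\alpha)+\mathcal E(\alpha')\ge c\,\theta_N$.
\end{lemma}

\begin{proof}
Since $W$ has charge zero, $[W,\cdot\,]$ is bounded and symmetric for $\langle\cdot,\cdot\rangle$. The two Liouvilleans differ by $\delta N[W,\cdot\,]$. Hence for $\phi,\psi\in\fA$,
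\[
\frac d{dt}\langle\alpha_t(\phi),\alpha'_t(\psi)\rangle \ = \ \im\,\delta N\,I(t),\qquad I(t) \ := \ \langle\alpha_t(\phi),[W,\alpha'_t(\psi)]\rangle .
\]
Integrating,
\begin{equation}\label{virial}
\Big|\frac1T\int_0^TI(t)\,dt\Big| \ \le \ \frac{2\|\phi\|_2\|\psi\|_2}{\delta NT}.
\end{equation}
We will choose $\phi,\psi$ with $\|\phi\|_2,\|\psi\|_2\le C$ and compare $I(t)$ with $I(0)$. Write $u_t=\alpha'_t(\psi)-\psi$ and $v_t=\alpha_t(\phi)-\phi$.

\emph{The case $\mu\ne0$.} Take $\psi=F^+$ and $\phi=G^+$. The commutation relations give
\[
[W,F^+] \ = \ N^{-1/2}\big(\widetilde F^+G^3-\widetilde F^3G^+\big).
\]
Since $\omega$ is a product state and $\omega(S^3_0)\ne0$,
\[
|I(0)| \ = \ N^{-2}\,|\omega(S_0^3)|\,\omega(S_0^-S_0^+)\Big(\sum_xf(x)^2\Big)^2 \ \ge \ c .
\]
Because $\sum_xf(x)=0$, each $F^a$ and $G^a$ is a normalized sum of centered single site terms. In the expectation of a product of eight or fewer of them, only terms in which no site occurs exactly once contribute. Such expectations are therefore $O(1)$.

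Let $A$ be $\alpha_t'(F^+)$ or $G^+$. It has charge $1$. By \eqref{right}, the Cauchy--Schwarz inequality and the invariance of $\omega$,
\[
\|AW\|_2^2=\omega(W^2A^*A)\le C,\qquad \|WA\|_2^2=\e^{-\mu}\omega(W^2AA^*)\le C .
\]
Consequently
\[
|I(t)-I(0)| \ = \ \big|\langle v_t,[W,\alpha'_t(\psi)]\rangle+\langle[W,\phi],u_t\rangle\big| \ \le \ C\big(\|u_t\|_2+\|v_t\|_2\big).
\]
With \eqref{virial}, this proves the lemma for $\mu\ne0$.

\emph{The case $\mu=0$.} Take $\psi=F^1$ and $\phi=F^2G^3$. Now
\[
[W,F^1] \ = \ \im N^{-1/2}\big(\widetilde F^2G^3-\widetilde F^3G^2\big),
\]
so that
\[
|I(0)| \ = \ N^{-1/2}\,\tau(F^2\widetilde F^2)\,\tau(G^3G^3) \ \ge \ cN^{-1/2}.
\]
Call $F^a,\widetilde F^a,G^a,\widetilde G^a$, $a=1,2,3$, and their time evolutions \emph{block variables}. Each has operator norm at most $C\sqrt N$ and, by \eqref{hoeff}, $L^p$ norm at most $C\sqrt p$. Write
\[
v_t \ = \ w_t\,\alpha_t(G^3)+F^2z_t,\qquad w_t=\alpha_t(F^2)-F^2,\qquad z_t=\alpha_t(G^3)-G^3,
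\]
and put $\epsilon_t=N^{-1}+\|u_t\|_2+\|w_t\|_2+\|z_t\|_2$. We have
\begin{equation}\label{expand}
I(t)-I(0) \ = \ \langle v_t,[W,\psi]\rangle+\langle[W,\phi],u_t\rangle+\langle v_t,[W,u_t]\rangle .
\end{equation}

The commutator $[W,\psi]$ is $N^{-1/2}$ times a combination of two products of two block variables. Likewise $[W,\phi]$ is $N^{-1/2}$ times a combination of four products of three. By H\"older's inequality with exponents $2,6,6,6$, the first two terms in \eqref{expand} are at most $CN^{-1/2}\epsilon_t$.

The last term is a sum of boundedly many traces. Each contains two of the differences $u_t,w_t,z_t$ and three block variables. Take $p=\log N$ and define $s$ by $2/s+3/p=1$. By \eqref{interp} and $\epsilon_t\ge N^{-1}$, each difference has $L^s$ norm at most
\[
\epsilon_t^{1-3/p}\,(C\sqrt N)^{3/p} \ \le \ \epsilon_t\,(CN^{3/2})^{3/p} \ \le \ C\epsilon_t .
\]
So the last term in \eqref{expand} is at most $C(\log N)^{3/2}\epsilon_t^2$.

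Let $\epsilon^2=\frac1T\int_0^T\epsilon_t^2\,dt$. Averaging \eqref{expand} and using \eqref{virial}, we obtain
\[
cN^{-1/2} \ \le \ \frac C{\delta NT}+CN^{-1/2}\epsilon+C(\log N)^{3/2}\epsilon^2 .
\]
If $\delta\sqrt N\,T$ is large enough, it follows that $\epsilon^2\ge c\,\theta_N$. By rotation invariance, $\|\alpha_t(F^a)-F^a\|_2^2=\frac12\|\alpha_t(F^+)-F^+\|_2^2$ for $a=1,2,3$, and the same holds for $G$ and for $\alpha'$. Hence $\epsilon^2\le C(N^{-2}+\mathcal E(\alpha)+\mathcal E(\alpha'))$. This proves the lemma for large $N$.
\end{proof}

\subsection{Shifting the couplings}

\begin{proof}[Proof of Theorem \ref{rate}]
Adding $\delta NW$ to $H$ shifts at most $CN^2$ of the variables $\eta_{xy}$, each by at most $\delta/\sigma_R$. Their density has bounded variation, so the joint law changes by at most $C\delta N^2/\sigma_R$ in total variation. Choose $\delta=c\,\sigma_R/N^2$ so that this change is at most $\frac12$. The hypothesis on $T$ then allows us to apply Lemma \ref{twodyn}.

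For every realization, one of $\mathcal E(\alpha)$ and $\mathcal E(\alpha')$ is at least $c\,\theta_N$. The probabilities of these two events sum to at least $1$ and differ by at most $\frac12$. Therefore $\bbP(\mathcal E(\alpha)\ge c\,\theta_N)\ge\frac14$. By stationarity,
\[
\frac1T\int_0^T\bbE\,\|\alpha_t(F^+)-F^+\|_2^2\,dt \ \ge \ c\,\theta_N .
\]
On the other hand, $\sum_x(f(x+z)-f(x))^2\le CN\ell^{-2}|z|^2$. So Lemma \ref{sumrule} gives
\[
\bbE\,\|\alpha_t(F^+)-F^+\|_2^2 \ \le \ C\ell^{-2}\sum_z|z|^2\,|\cC(z,t)| .
\]
The time averaged second moment is thus at least $c\,\ell^2\theta_N$, as claimed.
\end{proof}

\appendix

\section{A sum rule}\label{app}

\begin{lemma}\label{sumrule}
Let $\beta=0$. Then $\sum_z\cC(z,t)=\omega(S_0^-S_0^+)$, and the sum converges absolutely. If $f$ is real and finitely supported and $A=\sum_xf(x)S_x^+$, then
\[
\bbE\,\|\alpha_t(A)-A\|_2^2 \ = \ \operatorname{Re}\sum_z\cC(z,t)\sum_x\big(f(x+z)-f(x)\big)^2 .
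\]
\end{lemma}

\begin{proof}
Let $\alpha_t^\Lambda$ be the dynamics in a finite volume $\Lambda\ni0$, and let $B=\alpha_t^\Lambda(S_0^+)$. The operator $\sum_{z\in\Lambda}S_z^-$ is conserved by $\alpha^\Lambda_t$, so
\[
\sum_{z\in\Lambda}\omega(S_z^-B) \ = \ \sum_{z\in\Lambda}\omega(S_z^-S_0^+) \ = \ \omega(S_0^-S_0^+).
\]
Let $B_z$ be the Haar average of $UBU^*$ over the unitaries $U\in\fA_{\{z\}}$. It acts trivially at $z$, so $\omega(S_z^-B_z)=0$. By \eqref{LR},
\[
|\omega(S_z^-B)| \ \le \ \|S_z^-\|\,\|B-B_z\| \ \le \ C\e^{v|t|}(1+|z|)^{-b},
\]
uniformly in $\Lambda$ and in the realization. Dominated convergence as $\Lambda\uparrow\bbZ^d$ proves the first claim.

By stationarity,
\[
\bbE\,\|\alpha_t(A)-A\|_2^2 \ = \ 2\,\omega(S_0^-S_0^+)\sum_xf(x)^2-2\operatorname{Re}\sum_z\cC(z,t)\sum_xf(x+z)f(x).
\]
Substituting the first claim gives the second.
\end{proof}

\end{document}
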